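\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Bochner-type characterization and the multipliers of Thorin's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thorin's class consists of the weak limits of real linear combinations of independent gamma variables. Kloster recently characterized it by a joint Bochner and Bernstein condition on the characteristic function, and proved that it is closed under multiplication by independent variables with hyperbolically completely monotone densities. We show that the Bernstein half of this condition is redundant, as is the assumption that one starts from a characteristic function. We then prove that Thorin's class is closed under multiplication by every independent generalized gamma convolution, which settles an open problem of Bondesson in full. Up to sign, there is no other multiplier with finite moments of all orders $p<1$. This is sharp: for each $p<1$ we construct a symmetric multiplier with finite $p$-th moment. Applications include a short proof that generalized gamma convolutions are closed under powers, and extensions of this fact to quadratic forms and to sums of powers of dependent variables.
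\end{abstract}

\section{Introduction}
The generalized gamma convolutions of Thorin (1977) are the weak limits of sums of independent gamma variables. We denote their class by $\T(\R_+)$. Allowing summands of both signs gives Thorin's class $\T(\R)$, which goes back to Thorin (1978). A central result on $\T(\R_+)$ says that a function $f$ on $(0,\infty)$ is the Laplace transform of such a law if and only if $f(0+)=1$ and $f(cv)f(c/v)$ is completely monotone in $v+v^{-1}$ for each $c>0$; see Theorem~6.1.1 of Bondesson (1992). The second condition is called hyperbolic complete monotonicity (HCM).

Kloster (2026, Theorem~1.1) found a counterpart on the real line. He proved that a law with characteristic function $\varphi$ is in $\T(\R)$ exactly when it has the \emph{hyperbolic Bochner-Bernstein} (HBB) property
\begin{equation}\label{eq:HBB}
\varphi(u)\overline{\varphi(w)}=\int_{\R\times[0,\infty)}e^{\ii(u-w)x-uwy}\mu(dx,dy),\qquad u,w>0,
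\end{equation}
for some finite positive measure $\mu$. This asks for positive definiteness in $u-w$ jointly with complete monotonicity in $uw$. Our first result is that only the former matters.

\begin{definition}\label{def:HPD}
A function $\varphi:(0,\infty)\to\C$ is \emph{hyperbolically positive definite} (HPD) if for each $c>0$ there is a finite positive measure $\eta_c$ on $\R$ with
\begin{equation}\label{eq:HPD}
\varphi(u)\overline{\varphi(w)}=\int_\R e^{\ii(u-w)x}\eta_c(dx)\qquad\text{whenever } u,w>0 \text{ and } uw=c^2.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:char}
A function $\varphi:(0,\infty)\to\C$ is the restriction of the characteristic function of a law in $\T(\R)$ if and only if $\varphi(0+)=1$ and $\varphi$ is HPD.
\end{theorem}

No relation between the measures $\eta_c$ is imposed, and $\varphi$ is not assumed to be a characteristic function. Theorem~\ref{thm:char} is thus obtained from the theorem on $\T(\R_+)$ by replacing ``completely monotone in $v+v^{-1}$'' with ``positive definite in $v-v^{-1}$''. Kloster's proof differentiates \eqref{eq:HBB} in the variable $uw$, which is not possible in \eqref{eq:HPD}. We use convexity along circles and a Phragm\'en-Lindel\"of argument instead.

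Call a real random variable $Y$ a \emph{multiplier} if $YX\in\T(\R)$ for every $X\in\T(\R)$ independent of $Y$. Bondesson (2015, Theorems~1 and~2) showed that $\T(\R_+)$ is closed under independent products, and that the symmetric laws in $\T(\R)$ are preserved by factors $\sqrt{Y}$ with $Y\in\T(\R_+)$. The case of general laws in $\T(\R)$ is the first open problem in Section~9 of that paper. The best result so far is Corollary~1.1 of Kloster (2026), by which every variable with an HCM density is a multiplier. These form a proper subclass of $\T(\R_+)$, and we remove the restriction.

\begin{theorem}\label{thm:closure}
If $X\in\T(\R)$ and $Y\in\T(\R_+)$ are independent, then $YX\in\T(\R)$. Conversely, every non-negative multiplier is in $\T(\R_+)$.
\end{theorem}

We prove a stronger statement on inner products of random vectors, Theorem~\ref{thm:vector}. The proof combines Theorem~\ref{thm:char} with the successive hyperbolic substitutions that Bondesson (2015) used for positive variables.

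It is natural to expect that every multiplier is a generalized gamma convolution up to sign. This turns out to be false, and we find the exact moment threshold at which it fails.

\begin{theorem}\label{thm:signs}
\leavevmode
\begin{enumerate}
\item Suppose that $\E|Y|^p<\infty$ for all $p\in(0,1)$. Then $Y$ is a multiplier if and only if $Y\in\T(\R_+)$ or $-Y\in\T(\R_+)$.
\item For every $p\in(0,1)$ there is a non-degenerate symmetric multiplier $Y$ with $\E|Y|^p<\infty$.
\end{enumerate}
\end{theorem}

We do not classify the heavy-tailed multipliers that take both signs.

Section~\ref{sec:applications} contains two applications. The first concerns Conjecture~1 of Bondesson (2015), that $Y^q\in\T(\R_+)$ whenever $Y\in\T(\R_+)$ and $q\geq1$. Proofs of it have been put forward in the preprints of Sj\"odin (2026) and of Wang and Yin (2026), the latter by constructing an evolution of the Thorin measure. We use neither, and obtain the conjecture by taking $X$ stable in Theorem~\ref{thm:closure}. The same argument covers quadratic forms and sums of powers of dependent variables. The second application extends Kloster's result on exponential functionals from Brownian exponents to exponents with jumps.

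\section{Preliminaries and classes of distributions}
We write $\varphi_X$ for the characteristic function of $X$, and we say that $X$ belongs to a class when its law does. The symbol $G_a$ stands for a gamma variable with shape $a$ and rate $1$, and $N$ for a standard Gaussian variable. Different gamma and Gaussian variables in one formula are independent. Powers and logarithms are principal, and $\HH=\{z\in\C:\Re z>0\}$.

Positive definite functions on $\R$ are always taken to be continuous. By Bochner's theorem, $\varphi$ is then HPD if and only if $\varphi(u)\overline{\varphi(w)}$ is positive definite in $u-w$ for each fixed value of $uw$. We use repeatedly that a mixture $\int K_\xi\,m(d\xi)$ of positive definite functions, with $m$ positive and $\int K_\xi(0)\,m(d\xi)<\infty$, is positive definite.

\begin{definition}[Thorin classes]
The class $\T(\R)$ is the weak closure of the laws of finite sums $\sum_j m_jG_{a_j}$ with $m_j\in\R$. The classes $\T(\R_+)$ and $\T(\R_+^d)$ are defined in the same way, with $m_j\in[0,\infty)$ and $m_j\in\R_+^d=[0,\infty)^d$, respectively.
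\end{definition}

The following facts are in Chapters~3 and~7 of Bondesson (1992); see also Section~2 of Kloster (2026). The class $\T(\R)$ is closed under convolution and affine maps. It consists of the laws with characteristic function
\begin{equation}\label{eq:thorin}
\varphi(u)=\exp\left(\ii bu-\frac{\sigma^2u^2}{2}-\int\left[\log\left(1-\frac{\ii u}{x}\right)+\frac{\ii ux}{1+x^2}\right]U(dx)\right),
\end{equation}
where $b\in\R$, $\sigma\geq0$, and the Thorin measure $U$ is a positive measure on $\R\setminus\{0\}$ with $\int\log(1+x^{-2})U(dx)<\infty$. The class $\T(\R_+)$ consists of the members of $\T(\R)$ that are carried by $[0,\infty)$. Equivalently, it consists of the laws whose Laplace transform $\mathcal L$ satisfies
\begin{equation}\label{eq:GGC}
-\frac{\mathcal L'(\lambda)}{\mathcal L(\lambda)}=a+\int_{(0,\infty)}\frac{U(dx)}{\lambda+x},\qquad\lambda>0,
\end{equation}
with $a\geq0$ and $U$ positive. Taking moduli in \eqref{eq:thorin} gives, for all $u,R>0$,
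\begin{equation}\label{eq:decay}
-\log|\varphi(u)|=\frac{\sigma^2u^2}{2}+\frac12\int\log\left(1+\frac{u^2}{x^2}\right)U(dx)\geq\frac{\sigma^2u^2}{2}+U([-R,R])\log\frac uR.
\end{equation}

\section{Hyperbolic positive definiteness}
This section collects elementary properties and states the vector form of Theorem~\ref{thm:closure}. The main results are proved in Section~\ref{sec:proofs}, which does not depend on Section~\ref{sec:applications}.

\begin{lemma}\label{lem:basic}
If $\varphi$ is HPD, then
\begin{equation}\label{eq:midpoint}
|\varphi(u)|\,|\varphi(w)|\leq|\varphi(\sqrt{uw})|^2,\qquad u,w>0.
\end{equation}
If moreover $\varphi(0+)=1$, then $|\varphi|\leq1$ and $\varphi$ is continuous.
\end{lemma}
\begin{proof}
Setting $u=w=c$ in \eqref{eq:HPD} gives $\eta_c(\R)=|\varphi(c)|^2$, and \eqref{eq:midpoint} follows. If $\varphi(0+)=1$, letting $w\downarrow0$ gives $|\varphi(u)|\leq1$. The functions $u\mapsto\varphi(u)\overline{\varphi(c^2/u)}$ are continuous by \eqref{eq:HPD}, and they converge to $\varphi$ locally uniformly as $c\downarrow0$.
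\end{proof}

\begin{definition}\label{def:vector}
A random vector $X$ in $\R^d$ is HBB if there is a pair $(Z,W)$, with $Z$ a random vector and $W$ a random symmetric matrix with non-negative entries, such that
\begin{equation}\label{eq:vectorHBB}
\varphi_X(y)\overline{\varphi_X(y')}=\E\left[e^{\ii\langle y-y',Z\rangle-\langle y,Wy'\rangle}\right],\qquad y,y'\in\R_+^d.
\end{equation}
\end{definition}
For $d=1$ this is \eqref{eq:HBB}. The next two examples extend Examples~3.1 and~3.3 of Kloster (2026).

\begin{example}\label{ex:gamma}
Let $X=\sum_jm_jG_{a_j}$ be a finite sum in which each $m_j$ lies in $\R_+^d$ or in $-\R_+^d$. For real $s,s'$ with $ss'\geq0$ we have
\[
(1-\ii s)^{-a}(1+\ii s')^{-a}=\bigl(1-\ii(s-s')+ss'\bigr)^{-a}=\E\left[e^{\ii(s-s')G_a-ss'G_a}\right].
\]
Apply this with $s=\langle y,m_j\rangle$ and $s'=\langle y',m_j\rangle$. It shows that $X$ is HBB with $Z=X$ and $W=\sum_jm_jm_j^\top G_{a_j}$. In particular, every vector with independent coordinates in $\T(\R)$ is a weak limit of HBB vectors.
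\end{example}

\begin{example}\label{ex:gauss}
A Gaussian vector $X$ whose covariance matrix $\Sigma$ has non-negative entries is HBB with $Z=X$ and $W=\Sigma$. Indeed, $\langle y,\Sigma y\rangle+\langle y',\Sigma y'\rangle=\langle y-y',\Sigma(y-y')\rangle+2\langle y,\Sigma y'\rangle$.
\end{example}

\begin{theorem}\label{thm:vector}
Let $X$ be a weak limit of HBB vectors in $\R^d$ and let $Y\in\T(\R_+^d)$ be independent of $X$. Then $\langle X,Y\rangle\in\T(\R)$.
\end{theorem}

\begin{remark}
The sign condition on $W$ cannot be dropped. If the theorem held for $X=(N,-N)$, then $N(Y_1-Y_2)$ would be in $\T(\R)$ for all independent $Y_1,Y_2\in\T(\R_+)$. By weak limits, so would $N(N'+1)$. The characteristic function of this product has logarithmic derivative $-u/(1+u^2)-u/(1+u^2)^2$. Its real part takes both signs in $\HH$ near the double pole at $\ii$, which Lemma~\ref{lem:pick} rules out.
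\end{remark}

\section{Applications to powers and exponential functionals}\label{sec:applications}
\subsection{Powers and quadratic forms}
For $1<\alpha\leq2$, let $S_\alpha$ be the stable variable with $\varphi_{S_\alpha}(u)=\exp((-\ii u)^\alpha)$ for $u>0$. The logarithmic derivative of this function has real part $\alpha\Im[(-\ii z)^{\alpha-1}]\leq0$ on $\HH$, so $S_\alpha\in\T(\R)$ by Lemma~\ref{lem:pick}.

\begin{lemma}\label{lem:stable}
Let $1<\alpha\leq2$ and let $V\geq0$ be independent of $S_\alpha$. If $V^{1/\alpha}S_\alpha\in\T(\R)$, then $V\in\T(\R_+)$.
\end{lemma}
\begin{proof}
We may assume that $V$ is not almost surely zero. Let $\mathcal L$ be its Laplace transform and put $g=-\mathcal L'/\mathcal L$, so that $g>0$ on $(0,\infty)$. The characteristic function of $V^{1/\alpha}S_\alpha$ is
\[
\varphi(u)=\mathcal L(\lambda(u)),\quad u>0,\qquad\text{where}\quad\lambda(z)=e^{\ii\pi(1-\alpha/2)}z^\alpha.
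\]
The map $z\mapsto\lambda(z)$ sends $\HH$ conformally onto the sector $\Omega=\{(1-\alpha)\pi<\arg\lambda<\pi\}$, which contains $(0,\infty)$ and the upper half-plane. By Lemma~\ref{lem:pick}, $\mathcal L$ therefore continues holomorphically and without zeros to $\Omega$, and
\[
F:=g(\lambda)\frac{\lambda}{z}=-\frac{\varphi'(z)}{\alpha\varphi(z)}
\]
has non-negative real part. Since $F\not\equiv0$, the open mapping theorem shows that $F$ has no zeros.

Put $\kappa=1-1/\alpha\in(0,\frac12]$. The quotient $\lambda/z$ has argument $\pi/2-\kappa(\pi-\arg\lambda)$. Hence $\vartheta=\arg F-\pi/2+\kappa(\pi-\arg\lambda)$ is a harmonic branch of the argument of $g$ on $\Omega$, and
\[
-\pi\leq\vartheta(\lambda)-\kappa(\pi-\arg\lambda)\leq0.
\]
On $(0,\infty)$ this gives $|\vartheta|<\pi$, so $\vartheta=0$ there. At points of $(-\infty,0)$, all limit values of $\vartheta$ from above lie in $[-\pi,0]$. The maximum principle for bounded harmonic functions now yields $-\pi\leq\vartheta\leq0$, and so $\Im g\leq0$, on the upper half-plane.

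A non-negative function on $(0,\infty)$ with a holomorphic continuation to the upper half-plane satisfying $\Im g\leq0$ has the form $a+\int_{[0,\infty)}(\lambda+x)^{-1}U(dx)$ with $a\geq0$ and $U$ positive (Schilling, Song and Vondra\v{c}ek, 2012, Corollary~7.4). As $\int_0^1g(\lambda)d\lambda=-\log\mathcal L(1)<\infty$, we have $U(\{0\})=0$. This is \eqref{eq:GGC}.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $Y=(Y_1,\ldots,Y_d)\in\T(\R_+^d)$. The following variables are in $\T(\R_+)$:
\begin{enumerate}
\item $Y_1^\alpha+\cdots+Y_d^\alpha$, for $1\leq\alpha\leq2$;
\item $\langle Y,\Sigma Y\rangle$, for every positive semi-definite matrix $\Sigma$ with non-negative entries;
\item $Y_1^q$, for every $q\geq1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim is clear for $\alpha=1$. For $\alpha>1$, let $X$ consist of $d$ independent copies of $S_\alpha$. Then $\langle X,Y\rangle$ has the law of $(\sum_jY_j^\alpha)^{1/\alpha}S_\alpha$, and we apply Example~\ref{ex:gamma}, Theorem~\ref{thm:vector} and Lemma~\ref{lem:stable}. For the second claim, take $X$ centred Gaussian with covariance $2\Sigma$, so that $\langle X,Y\rangle$ has the law of $\langle Y,\Sigma Y\rangle^{1/2}S_2$, and use Example~\ref{ex:gauss}. For the third, write $q=\alpha^n$ with $\alpha\in[1,2]$ and apply the first claim $n$ times with $d=1$.
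\end{proof}

The third item is the theorem stated by Sj\"odin (2026) and by Wang and Yin (2026). It gives the first item when the coordinates are independent. For dependent coordinates, the first two items appear to be new.

\subsection{Exponential functionals of L\'evy processes}
Proposition~4.1 of Kloster (2026) is the case of the next result in which $\xi$ is a Brownian motion with drift. We use his discretization.

\begin{proposition}\label{prop:levy}
Let $\xi$ and $L$ be independent L\'evy processes with $L_1\in\T(\R)$, and suppose that
\begin{equation}\label{eq:expGGC}
e^{\xi_t}\in\T(\R_+)\quad\text{for all }t>0.
\end{equation}
Then, for all $z\in\R$ and $t>0$, the variables
\[
Z_t=e^{\xi_t}\left(z+\int_0^te^{-\xi_{s-}}dL_s\right),\qquad V_t=\int_0^te^{\xi_{s-}}dL_s
\]
are in $\T(\R)$, and so are their weak limits as $t\to\infty$ when these exist. Condition \eqref{eq:expGGC} holds whenever $\xi_1\in\T(\R)$ has its Thorin measure on $(0,\infty)$.
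\end{proposition}
\begin{proof}
Split $[0,t]$ into $n$ equal intervals. Let $\Delta_k\xi$ and $\Delta_kL$ be the increments over the $k$-th interval, and note that $\Delta_kL\in\T(\R)$ by \eqref{eq:thorin}. Starting from $Z^{(0)}=z$ and $V^{(n+1)}=0$, define
\[
Z^{(k)}=e^{\Delta_k\xi}\bigl(Z^{(k-1)}+\Delta_kL\bigr),\qquad V^{(k)}=\Delta_kL+e^{\Delta_k\xi}V^{(k+1)}.
\]
The three variables on each right-hand side are independent, so $Z^{(n)},V^{(1)}\in\T(\R)$ by Theorem~\ref{thm:closure} and induction. These are the left-point Riemann approximations of $Z_t$ and $V_t$, which converge in probability (Protter, 2005, Theorem~II.21). Weak closure gives the first assertion.

For the last assertion, restrict the Thorin measure of $\xi_t$ to $(0,n]$ and approximate the Gaussian part by centred gamma variables. This exhibits $\xi_t$ as a weak limit of variables $Y_n-c_n$ with $Y_n\in\T(\R_+)$ and $c_n\in\R$. Finally, $e^{Y_n}=\lim_{k}(1+Y_n/k)^k\in\T(\R_+)$ by Corollary~\ref{cor:powers}; this fact is due to Bondesson (2015, Theorem~3).
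\end{proof}

The choice $L\equiv0$, $z=1$ shows that \eqref{eq:expGGC} cannot be weakened.

\begin{example}[Slash distributions]
If $Q$ is uniform on $(0,1)$ and $q>0$, then $Q^{-1/q}$ has the law of $e^{G_1/q}\in\T(\R_+)$. Hence $X/Q^{1/q}\in\T(\R)$ for every independent $X\in\T(\R)$, for instance for Gaussian $X$ with any mean. The density of this multiplier vanishes on $(0,1)$, so it is not HCM.
\end{example}

\section{Proofs of the main results}\label{sec:proofs}
We begin with four lemmas. The first is the Pick function criterion of Bondesson (1992, Theorem~7.1.2); see also Lemma~5.2 of Kloster (2026). We recall the argument because we do not know in advance that $\varphi$ is a characteristic function.

\begin{lemma}\label{lem:pick}
A function $\varphi$ on $(0,\infty)$ is the restriction of the characteristic function of a law in $\T(\R)$ if and only if $\varphi(0+)=1$ and $\varphi$ has a zero-free holomorphic extension to $\HH$ with $\Re(\varphi'/\varphi)\leq0$.
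\end{lemma}
\begin{proof}
Formula \eqref{eq:thorin} extends to $\HH$ and gives
\begin{equation}\label{eq:nevanlinna}
\frac{\varphi'(z)}{\varphi(z)}=\ii b-\sigma^2z+\ii\int\left(\frac1{x-\ii z}-\frac{x}{1+x^2}\right)U(dx),
\end{equation}
whose real part is non-positive. Conversely, by Nevanlinna's theorem, every holomorphic function on $\HH$ with non-positive real part has the form \eqref{eq:nevanlinna}, with $U$ a positive measure on $\R$ and $\int(1+x^2)^{-1}U(dx)<\infty$. Integrating the real part over $(0,1)$ gives
\[
\frac{\sigma^2}2+\frac12\int\log(1+x^{-2})U(dx)=-\log|\varphi(1)|<\infty.
\]
Thus $U$ is a Thorin measure. The function \eqref{eq:thorin} has the same logarithmic derivative as $\varphi$ on $(0,\infty)$ and the same limit at $0$, so the two agree.
\end{proof}

\begin{lemma}\label{lem:PL}
Let $F$ be holomorphic and zero-free near $\overline\HH\setminus\{0\}$, and put $k=\Re(F'/F)$. Suppose that $k\leq0$ on $\ii\R\setminus\{0\}$, that $k$ is bounded above on $\HH\cap\{|z|\geq1\}$, and that $zF'(z)/F(z)\to0$ as $z\to0$ in $\overline\HH$. Then $k\leq0$ on $\HH$.
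\end{lemma}
\begin{proof}
Let $M_\rho$ be the maximum of $|k|$ on $\overline\HH\cap\{|z|=\rho\}$, so that $\rho M_\rho\to0$ as $\rho\to0$. Let $\omega_\rho(z)$ be $2/\pi$ times the angle under which the segment $[-\ii\rho,\ii\rho]$ is seen from $z\in\HH$. This function is harmonic, equals $1$ for $|z|=\rho$, and satisfies $0\leq\omega_\rho(z)\leq4\rho/(\pi\Re z)$. Given $\varepsilon>0$, the harmonic function $k-M_\rho\omega_\rho-\varepsilon\log|1+z|$ has non-positive upper limits on the boundary of $\HH\cap\{\rho<|z|<R\}$ for all large $R$. It is therefore non-positive inside. Let $R\to\infty$, then $\varepsilon\to0$, and then $\rho\to0$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $f:(0,\infty)\to\C$ be bounded and continuous with a limit at $0$, and let $a,b>0$. Then $F(u)=\E[f(uG_a/G_b)]$ extends holomorphically to $|\arg z|<\pi$ by
\[
F(z)=\frac1{B(a,b)}\int_0^\infty f(t)\left(\frac tz\right)^a\left(1+\frac tz\right)^{-a-b}\frac{dt}t.
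\]
It is bounded on $\overline\HH\setminus\{0\}$, and $F(z)\to f(0+)$ and $zF'(z)\to0$ as $z\to0$ in $\overline\HH$.
\end{lemma}
\begin{proof}
For $z>0$ the formula holds because $G_a/G_b$ has density $y^{a-1}(1+y)^{-a-b}/B(a,b)$. For $z=re^{\ii\theta}$, substitute $t=ry$ and use $|1+ye^{-\ii\theta}|\geq(1+y)\cos(\theta/2)$. This shows that the integral is holomorphic and that
\[
|F(z)|\leq\cos(\theta/2)^{-a-b}\,\E|f(rG_a/G_b)|.
\]
If $f$ is constant, then $F$ equals that constant by analytic continuation. Applying the bound to $f-f(0+)$ therefore gives $F(z)\to f(0+)$ in the sector $|\arg z|\leq3\pi/4$. Cauchy's estimate then gives $zF'(z)\to0$ in $\overline\HH$.
\end{proof}

The next lemma is a Fourier version of the elimination of variables in the proof of Theorem~1 of Bondesson (2015). The computation for $n=1$ appears in the proof of Theorem~3.1 of Kloster (2026).

\begin{lemma}\label{lem:elimination}
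Let $a_{jk}\geq0$ for $0\leq j<k\leq n$, with $a_{0k}>0$ for all $k$, and let $b_0,\ldots,b_n\in\R$. With $v_0=1$, define for $u,w>0$
\[
J(u,w)=\int_{(0,\infty)^n}\exp\Biggl(-\sum_{0\leq j<k\leq n}a_{jk}\Bigl(\frac{v_j}{v_k}+\frac{v_k}{v_j}\Bigr)+\ii\sum_{j=0}^nb_j\Bigl(uv_j-\frac w{v_j}\Bigr)\Biggr)\prod_{j=1}^n\frac{dv_j}{v_j}.
\]
For fixed $uw$, this is a positive definite function of $u-w$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ we have $J=e^{\ii b_0(u-w)}$. For $n\geq1$, the terms of the exponent that contain $v_n$ add up to $-Av_n-B/v_n$, where
\[
A=\sum_{j<n}\frac{a_{jn}}{v_j}-\ii b_nu,\qquad B=\sum_{j<n}a_{jn}v_j+\ii b_nw.
\]
Their product is
\begin{equation}\label{eq:AB}
AB=\sum_{j<n}a_{jn}^2+b_n^2uw+\sum_{j<k<n}a_{jn}a_{kn}\Bigl(\frac{v_j}{v_k}+\frac{v_k}{v_j}\Bigr)-\ii b_n\sum_{j<n}a_{jn}\Bigl(uv_j-\frac w{v_j}\Bigr).
\end{equation}
Thus $A$, $B$ and $AB$ all have positive real part. Under this condition
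\[
\int_0^\infty e^{-Av-B/v}\frac{dv}v=\int_0^\infty e^{-t-AB/t}\frac{dt}t.
\]
Indeed, the identity holds for $A,B>0$ by substitution, and both sides are holomorphic on the connected set where $|\arg A|$, $|\arg B|$ and $|\arg A+\arg B|$ are less than $\pi/2$. Inserting \eqref{eq:AB}, we obtain
\[
J(u,w)=\int_0^\infty\exp\Biggl(-t-\frac1t\Bigl(\sum_{j<n}a_{jn}^2+b_n^2uw\Bigr)\Biggr)J_t(u,w)\frac{dt}t.
\]
Here $J_t$ is an integral of the same form in $n-1$ variables, with coefficients $a_{jk}+a_{jn}a_{kn}/t$ and $b_j+b_na_{jn}/t$. Fubini's theorem applies because the exponential in the joint integrand has modulus at most $\exp\bigl(-t-a_{0n}^2/t-\sum_{0<k<n}a_{0k}(v_k+1/v_k)\bigr)$. The weight in front of $J_t$ is positive and depends on $(u,w)$ only through $uw$, so the induction hypothesis completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}
By Example~\ref{ex:gamma} with $d=1$, finite sums $\sum_jm_jG_{a_j}$ have HPD characteristic functions. The property passes to weak limits, since a continuous pointwise limit of positive definite functions is positive definite. This proves necessity.

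Conversely, let $\varphi$ be HPD with $\varphi(0+)=1$. By Lemma~\ref{lem:basic} it is bounded and continuous. Put
\[
F_n(u)=\E[\varphi(uG_n/G_n')],
\]
so that $F_n\to\varphi$ pointwise. It suffices to show that each $F_n$ is the restriction of the characteristic function of a law in $\T(\R)$. L\'evy's continuity theorem and weak closure then give the same for $\varphi$. Fix $n$, write $F=F_n$, and extend $F$ by Lemma~\ref{lem:smooth}.

\medskip\noindent\emph{Step 1: $F$ is HPD.} Let $uw=c^2$. Writing two independent copies of $G_n/G_n'$ as $\rho v$ and $\rho/v$, we find
\[
F(u)\overline{F(w)}=\frac2{B(n,n)^2}\int_0^\infty\rho^{2n-1}\int_0^\infty\frac{\varphi(u\rho v)\overline{\varphi(w\rho/v)}}{\bigl(1+\rho^2+\rho(v+1/v)\bigr)^{2n}}\,\frac{dv}v\,d\rho.
\]
Fix $\rho$. By \eqref{eq:HPD}, the numerator equals $\int e^{\ii\rho x(uv-w/v)}\eta_{c\rho}(dx)$. The reciprocal of the denominator equals
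\[
\frac1{\Gamma(2n)}\int_0^\infty\lambda^{2n-1}e^{-\lambda(1+\rho^2)}e^{-\lambda\rho(v+1/v)}d\lambda.
\]
The integral over $v$ is therefore a positive mixture of one-variable integrals $J$ from Lemma~\ref{lem:elimination}, with $a_{01}=\lambda\rho$, $b_0=0$ and $b_1=\rho x$. So it is positive definite in $u-w$, and this persists after integration in $\rho$. From now on, $\eta_c$ denotes the measures of $F$.

\medskip\noindent\emph{Step 2: convexity along circles.} We first derive a formula for $|F|^2$ in the manner of Lemma~5.3 of Kloster (2026). On the disc $|p|<2c$ put
\[
S_\pm(p)=\tfrac12\bigl(\pm p+\sqrt{p^2+4c^2}\bigr).
\]
Since $S_+S_-=c^2$ and $\Re(S_++S_-)>0$, both functions take values in $\HH$. Hence $F(S_+(p))\overline{F(S_-(\bar p))}$ is holomorphic on the disc, and for real $p$ it equals $\int e^{\ii px}\eta_c(dx)$. If the Fourier transform of a finite positive measure extends holomorphically to a disc centred at $0$, then the Fourier integral converges absolutely and represents the extension in that disc (Lukacs, 1970, Theorem~7.1.1). Taking $p=2\ii b$ gives
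\begin{equation}\label{eq:modulus}
\bigl|F\bigl(\sqrt{c^2-b^2}+\ii b\bigr)\bigr|^2=\int_\R e^{-2bx}\eta_c(dx),\qquad|b|<c.
\end{equation}

If $\eta_c$ were zero, $F$ would vanish on an arc and hence identically, contrary to $F(0+)=1$. Thus $F$ has no zeros in $\HH$. Put $h=\log|F|$. By \eqref{eq:modulus} and H\"older's inequality,
\begin{equation}\label{eq:convex}
h(re^{\ii\theta})\text{ is a convex function of }\sin\theta,\qquad|\theta|<\pi/2,
\end{equation}
for each $r>0$. A convex function on a bounded interval is bounded below, so $F(\pm\ii r)\neq0$ as well. Hence $h$ is harmonic near $\overline\HH\setminus\{0\}$.

\medskip\noindent\emph{Step 3: the sign of $k=\Re(F'/F)$.} Write $z=re^{\ii\theta}$, and let $h_r,h_\theta$ be the derivatives in polar coordinates. By \eqref{eq:convex}, $h_\theta/\cos\theta$ is non-decreasing in $\theta$. Consequently
\[
\sin\theta\;h_\theta(r,\theta)\geq\sin\theta\cos\theta\;h_\theta(r,0),
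\]
and by continuity this also holds for $\theta=\pm\pi/2$. Since $k$ is the derivative of $h$ in the real direction,
\begin{equation}\label{eq:kbound}
k(z)=\cos\theta\;h_r(r,\theta)-\frac{\sin\theta}r\,h_\theta(r,\theta)\leq\cos\theta\,\bigl(|\nabla h(z)|+|\nabla h(r)|\bigr).
\end{equation}
In particular, $k\leq0$ on $\ii\R\setminus\{0\}$.

As $F$ is bounded on $\HH$, the harmonic function $P=M-h$ is positive there for some constant $M$. Harnack's inequality for the half-plane gives $|\nabla P(z)|\leq P(z)/\Re z$, and therefore $P(r)\leq rP(1)$ for $r\geq1$. By \eqref{eq:convex}, we also have $P(z)\leq P(z)+P(\bar z)\leq2P(r)$. Inserting these bounds in \eqref{eq:kbound} yields
\[
k(z)\leq\frac{P(z)+P(r)}r\leq3P(1),\qquad z\in\HH,\ |z|\geq1.
\]
Finally, $zF'(z)/F(z)\to0$ as $z\to0$ by Lemma~\ref{lem:smooth}. Lemma~\ref{lem:PL} gives $k\leq0$ on $\HH$, and Lemma~\ref{lem:pick} finishes the proof.\qed

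\subsection{Proofs of Theorems~\ref{thm:vector} and~\ref{thm:closure}}
By weak closure, it is enough to prove Theorem~\ref{thm:vector} when $X$ satisfies \eqref{eq:vectorHBB} and $Y=\sum_{j=1}^nm_jG_{\kappa_j}$ with $m_j\in\R_+^d$. Let $\varphi$ be the characteristic function of $\langle X,Y\rangle$. Take an independent copy $Y'=\sum_jm_jG'_{\kappa_j}$ of $Y$, with $(Y,Y')$ independent of $(Z,W)$. For $u,w>0$ with $uw=c^2$,
\[
\varphi(u)\overline{\varphi(w)}=\E\left[\varphi_X(uY)\overline{\varphi_X(wY')}\right]=\E\left[e^{\ii\langle uY-wY',Z\rangle-c^2\langle Y,WY'\rangle}\right].
\]
Condition on $(Z,W)$ and put $z_j=\langle m_j,Z\rangle$ and $W_{jk}=\langle m_j,Wm_k\rangle$. Then $W_{jk}=W_{kj}\geq0$. Write $G_{\kappa_j}=r_jv_j$ and $G'_{\kappa_j}=r_j/v_j$. The pairs $(r_j,v_j)$ are independent with laws
\[
\frac2{\Gamma(\kappa_j)^2}\,r_j^{2\kappa_j-1}e^{-r_j(v_j+1/v_j)}\,dr_j\,\frac{dv_j}{v_j},
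\]
and the exponent becomes
\[
\ii\sum_jz_jr_j\Bigl(uv_j-\frac w{v_j}\Bigr)-c^2\sum_jW_{jj}r_j^2-c^2\sum_{j<k}W_{jk}r_jr_k\Bigl(\frac{v_j}{v_k}+\frac{v_k}{v_j}\Bigr).
\]
For fixed $r_1,\ldots,r_n$, the integral over $v_1,\ldots,v_n$ is a positive constant times the integral $J(u,w)$ of Lemma~\ref{lem:elimination}, with
\[
a_{0j}=r_j,\qquad a_{jk}=c^2W_{jk}r_jr_k,\qquad b_0=0,\qquad b_j=z_jr_j\qquad(j\geq1).
\]
Neither the constant nor these coefficients depend on $u-w$, and all integrals converge absolutely. Averaging over $r_1,\ldots,r_n$ and $(Z,W)$ shows that $\varphi$ is HPD. Theorem~\ref{thm:char} gives $\langle X,Y\rangle\in\T(\R)$.

The first part of Theorem~\ref{thm:closure} is the case $d=1$, in view of Example~\ref{ex:gamma}. For the second part, the choice $X\equiv1$ shows that every multiplier is in $\T(\R)$. A non-negative one is then in $\T(\R_+)$.\qed

\subsection{Proof of Theorem~\ref{thm:signs}, first part}
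Sufficiency follows from Theorem~\ref{thm:closure} and reflection. Let $Y$ be a multiplier satisfying the moment condition. Since $Y\in\T(\R)$, we only need to exclude that $Y$ takes both signs with positive probability. Suppose that it does.

Then $Y$ is non-degenerate, so \eqref{eq:decay} gives $|\varphi_Y(u)|\leq C|u|^{-\delta_0}$ for some $\delta_0\in(0,1)$ and all $u\neq0$. Hence, for all $\varepsilon>0$,
\[
\mathbb P(|Y|\leq\varepsilon)\leq e^{1/2}\,\E\bigl[e^{-Y^2/(2\varepsilon^2)}\bigr]=e^{1/2}\,\E[\varphi_Y(N/\varepsilon)]\leq C'\varepsilon^{\delta_0}.
\]
Fix $\delta\in(0,\delta_0)$. The numbers
\[
a_\pm=\E\bigl[|Y|^{-\delta};\pm Y>0\bigr],\qquad b_\pm=\E\bigl[|Y|^{1-\delta};\pm Y>0\bigr]
\]
are then finite and positive.

For $\lambda>0$, let $\varphi_\lambda$ be the characteristic function of $Y(G_\delta/\lambda-1)\in\T(\R)$. By dominated convergence, for $u>0$ and $\lambda\downarrow0$,
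\[
\lambda^{-\delta}\varphi_\lambda(u)=\E\bigl[e^{-\ii uY}(\lambda-\ii uY)^{-\delta}\bigr]\longrightarrow u^{-\delta}\Psi(u),\qquad\Psi(u):=\E\bigl[e^{-\ii uY}(-\ii Y)^{-\delta}\bigr].
\]
Each $\varphi_\lambda$ satisfies \eqref{eq:midpoint}, and therefore so does $\Psi$. Moreover, $\Psi$ is continuously differentiable on $\R$, with
\[
\Psi(0)=a_+e^{\ii\pi\delta/2}+a_-e^{-\ii\pi\delta/2}\neq0,\qquad\Psi'(0)=b_+e^{-\ii\pi(1-\delta)/2}+b_-e^{\ii\pi(1-\delta)/2}.
\]
Letting $w\downarrow0$ in \eqref{eq:midpoint} gives $|\Psi(u)|\leq|\Psi(0)|$ for all $u>0$. This contradicts
\[
\frac12\frac d{du}|\Psi(u)|^2\Big|_{u=0}=\Re\bigl(\Psi'(0)\overline{\Psi(0)}\bigr)=(a_-b_++a_+b_-)\sin\pi\delta>0.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:signs}, second part}
Fix $\gamma\in(0,\frac12)$ with $p<1-\gamma$, and let $\epsilon$ be an independent symmetric random sign. The variable
\[
Y=\epsilon\,G_\beta\,\frac{G_\gamma}{G_{1-\gamma}}
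\]
is symmetric and has $\E|Y|^p<\infty$. We show that it is a multiplier for all sufficiently small $\beta\in(0,\gamma/2]$. The implied constants in $O(\cdot)$ below depend on $\gamma$ only.

\medskip\noindent\emph{Step 1: reduction.} Let $X\in\T(\R)$, and let $\varphi(u)=\E[(1-\ii uX)^{-\beta}]$ be the characteristic function of $G_\beta X$. By Theorem~\ref{thm:closure}, it has the form \eqref{eq:thorin}. For all $u>0$,
\[
\Re\varphi(u)\geq\cos(\pi\beta/2)\,\E\bigl[(1+u^2X^2)^{-\beta/2}\bigr]>0,
\]
and for $u\geq1$ this bound is at least a positive constant times $u^{-\beta}$. So \eqref{eq:decay} forces $\sigma=0$ and $U(\R)\leq\beta$. Since $\Re\varphi>0$, the continuous argument of $\varphi$ is bounded, which excludes a drift. Therefore
\begin{equation}\label{eq:smallmass}
\varphi(t)=\exp\left(-\int\log\Bigl(1+\frac t{\ii x}\Bigr)U(dx)\right),\qquad U(\R)\leq\beta.
\end{equation}

On $(0,\infty)$, the characteristic function of $YX$ is $\Phi(u)=\E[\Re\varphi(uG_\gamma/G_{1-\gamma})]$. As $|t\varphi'(t)|\leq\beta$, we may differentiate under the expectation. Lemma~\ref{lem:smooth} then gives, for $|\arg z|<\pi$,
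\begin{equation}\label{eq:Phi}
\Phi(z)=\Lambda^\gamma_z[\Re\varphi],\qquad z\Phi'(z)=\Lambda^\gamma_z[\Re(t\varphi')],
\end{equation}
where, for $0<s<1$,
\[
\Lambda^s_z[f]=\frac{\sin\pi s}\pi\,z^{1-s}\int_0^\infty f(t)\frac{t^{s-1}}{t+z}\,dt,\qquad\Lambda_z^s[1]=1.
\]
We claim that the following holds for small $\beta$, uniformly over all $\varphi$ of the form \eqref{eq:smallmass}:
\begin{enumerate}
\item[(a)] $\Phi(z)\neq0$ and $z\Phi'(z)/\Phi(z)=O(1)$ for $z\in\overline\HH$ with $|z|=1$;
\item[(b)] $\Im\bigl(z\Phi'(z)/\Phi(z)\bigr)\leq0$ at $z=\ii$.
\end{enumerate}
The form \eqref{eq:smallmass} is preserved when $\varphi(t)$ is replaced by $\varphi(rt)$. So (a) then holds on all of $\overline\HH\setminus\{0\}$, and (b) holds at each point $\ii r$ with $r>0$, where it says that $\Re(\Phi'/\Phi)\leq0$. The same follows at $-\ii r$ from $\Phi(\bar z)=\overline{\Phi(z)}$. Lemmas~\ref{lem:smooth}, \ref{lem:PL} and~\ref{lem:pick} then give $YX\in\T(\R)$. It remains to prove the claim.

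\medskip\noindent\emph{Step 2: linearization.} Put
\[
\delta=U(\{|x|<1\}),\qquad\theta=\frac\pi2\int_{\{|x|<1\}}\sgn(x)\,U(dx),\qquad s=\gamma-\delta,
\]
so that $|\theta|\leq\pi\beta/2$ and $s\in[\gamma/2,\gamma]$. For $t>0$ define
\[
e_x(t)=\begin{cases}\log(1+t/(\ii x)),&|x|\geq1,\\ \log(1+\ii x/t),&|x|<1,\end{cases}\qquad d_x(t)=te_x'(t)=\frac t{t+\ii x}-\mathbf 1_{\{|x|<1\}}.
\]
Let $E=\int e_x\,U(dx)$ and $D=\int d_x\,U(dx)$. By \eqref{eq:smallmass}, we have $\varphi(t)=Ct^{-\delta}e^{\ii\theta-E(t)}$ with a constant $C>0$, and hence $t\varphi'=-(\delta+D)\varphi$. By \eqref{eq:Phi}, $\Phi(z)$ is a non-zero multiple of $Q$ below, and wherever $Q\neq0$,
\begin{equation}\label{eq:ratio}
\frac{z\Phi'(z)}{\Phi(z)}=-\delta-\frac RQ,\qquad Q=\Lambda_z^s\bigl[\Re(e^{\ii\theta-E})\bigr],\quad R=\Lambda_z^s\bigl[\Re(De^{\ii\theta-E})\bigr].
\end{equation}

Let $z\in\overline\HH$ with $|z|=1$. Then $|t+z|\geq\max(t,1)$, so
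\[
|\Lambda_z^s[f]|\leq\|f\|:=\int_0^\infty|f(t)|\min(t^{s-1},t^{s-2})\,dt.
\]
Put $\ell(y)=|\log(1+\ii y)|$. For $k=1,2$, a change of variables gives
\[
\|e_x^k\|\leq|x|^{s-1}\int_0^\infty\ell(y)^ky^{s-2}dy\quad(|x|\geq1),\qquad\|e_x^k\|\leq|x|^s\int_0^\infty\ell(y)^ky^{-s-1}dy\quad(|x|<1).
\]
These integrals are bounded uniformly in $s\in[\gamma/2,\gamma]$. Thus $\|e_x^k\|=O(\omega(x))$, where
\[
\omega(x)=\frac{|x|^s}{1+|x|},\qquad I:=\int\omega(x)\,U(dx)\leq\beta.
\]
Let $A=\int|e_x|\,U(dx)$. Then $\|A\|=O(I)$, and $\|A^2\|=O(\beta I)$ by the Cauchy-Schwarz inequality. Since $y/\sqrt{1+y^2}\leq\arctan y\leq\ell(y)$, we have $|d_x|\leq|e_x|$, and so $|D|\leq A$. Since $\Re E\geq0$, we also have $|e^{-E}-1|\leq|E|\leq A$. With $R_0=\Lambda_z^s[\Re(e^{\ii\theta}D)]$, it follows that
\[
Q=\cos\theta+O(I)=1+O(\beta),\qquad R_0=O(I),\qquad R=R_0+O(\beta I).
\]
For small $\beta$ this proves (a), and it also gives
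\begin{equation}\label{eq:linear}
R/Q=R_0+O(\beta I).
\end{equation}

\medskip\noindent\emph{Step 3: the main term.} Take $z=\ii$. Partial fractions and $\Lambda^s_z[1]=1$ give
\[
\Lambda_z^s\Bigl[\frac t{t+\zeta}\Bigr]=z^{1-s}\,\frac{z^s-\zeta^s}{z-\zeta},\qquad\zeta\notin(-\infty,0].
\]
For $\rho>0$, with the value at $\rho=1$ defined by continuity, we thus have
\[
\Lambda_\ii^s\Bigl[\frac t{t+\ii\rho}\Bigr]=\frac{1-\rho^s}{1-\rho},\qquad\Lambda_\ii^s\Bigl[\frac t{t-\ii\rho}\Bigr]=\frac{1-\rho^se^{-\ii\pi s}}{1+\rho}.
\]
Let $\rho=|x|$ and $\theta'=\theta\sgn(x)$. Up to a real constant, which does not affect $\Im\Lambda_\ii^s$, the function $2\Re(e^{\ii\theta}d_x)$ equals $e^{\ii\theta'}t/(t+\ii\rho)+e^{-\ii\theta'}t/(t-\ii\rho)$. Hence
\begin{align*}
2\Im\Lambda_\ii^s\bigl[\Re(e^{\ii\theta}d_x)\bigr]&=\Bigl(\frac{1-\rho^s}{1-\rho}-\frac1{1+\rho}\Bigr)\sin\theta'+\frac{\rho^s}{1+\rho}\sin(\pi s+\theta')\\
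&=\omega(x)\left[\sin(\pi s+\theta')+\Bigl(1-2\,\frac{1-\rho^{1-s}}{1-\rho}\Bigr)\sin\theta'\right].
\end{align*}
The quotient $(1-\rho^{1-s})/(1-\rho)$ lies in $[0,1]$, and $\sin\pi s\geq2s\geq\gamma$. The square bracket is therefore at least $\gamma-2|\theta|\geq\gamma-\pi\beta$. Integrating against $U$ gives $\Im R_0\geq\frac12(\gamma-\pi\beta)I$. By \eqref{eq:linear},
\[
\Im(R/Q)\geq\Bigl(\frac\gamma2-O(\beta)\Bigr)I\geq0
\]
for all $\beta$ below a threshold that depends only on $\gamma$. In view of \eqref{eq:ratio}, this proves (b) and completes the proof.\qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Bondesson, L. (1992). \emph{Generalized gamma convolutions and related classes of distributions and densities}. Lecture Notes in Statistics 76. Springer.
\item Bondesson, L. (2015). A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables. \emph{Journal of Theoretical Probability}, 28, 1063--1081.
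\item Kloster, T. K. (2026). A characterization and closure property of Thorin's class. arXiv:2611.01058.
\item Lukacs, E. (1970). \emph{Characteristic functions} (2nd ed.). Griffin.
\item Protter, P. E. (2005). \emph{Stochastic integration and differential equations} (2nd ed.). Springer.
\item Schilling, R. L., Song, R., \& Vondra\v{c}ek, Z. (2012). \emph{Bernstein functions: Theory and applications} (2nd ed.). De Gruyter.
\item Sj\"odin, T. (2026). The power problem for generalized gamma convolutions (GGC) and related questions. arXiv:2601.04038.
\item Thorin, O. (1977). On the infinite divisibility of the lognormal distribution. \emph{Scandinavian Actuarial Journal}, 1977, 121--148.
\item Thorin, O. (1978). An extension of the notion of a generalized $\Gamma$-convolution. \emph{Scandinavian Actuarial Journal}, 1978, 141--149.
\item Wang, M., \& Yin, S. (2026). Powers of generalized gamma convolutions. arXiv:2609.26558.
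\end{list}

\end{document}
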